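\documentclass[aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\artanh}{\operatorname{artanh}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\Eo}{E_{\rm osc}}

\begin{document}
\title{Recoil energy of a heavy impurity in a one-dimensional gas of hard-core bosons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Giraud and Combescot have shown, by comparing the two soluble cases, that the energy of an impurity in a one-dimensional gas of hard-core bosons depends on its mass $m_i$. We prove that it decreases strictly with $m_i$, for all masses and all nonzero couplings. For a heavy impurity we prove, by matching upper and lower bounds, that the recoil energy is $Rn^2\ln(m_i/m)/m_i+O(1/m_i)$, where $n$ and $m$ are the boson density and mass and $R$ is the reflection coefficient at the Fermi level. For an impenetrable impurity we also obtain the next term exactly: the recoil energy is $n^2[\ln(\pi m_i/m)+1]/m_i+o(1/m_i)$. The mass-gap approximation therefore gives the exact logarithm, but not the next term.
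\end{abstract}

\maketitle

A single foreign atom in a degenerate gas is the simplest quantum mixture, and heteronuclear mixtures of ultracold atoms make its mass an important parameter. The limit of a heavy impurity is delicate, because a fixed scatterer excites arbitrarily soft particle-hole pairs, while for a mobile one these pairs cost a recoil energy. In one dimension this limit can be brought under full control.

Girardeau and Minguzzi \cite{gm} (GM) treated an impurity of mass $m_i$ among hard-core bosons of mass $m$, which map on free fermions \cite{tg}, and dropped the recoil term. Giraud and Combescot \cite{com} showed that this is not allowed, since McGuire's energy for $m_i=m$ \cite{mcg} differs from the one for $m_i=\infty$ \cite{gc}. For other masses one has perturbative and variational calculations \cite{gc,kl}. The work closest to ours is the mass-gap theory of Chen {\it et al.} \cite{mg}, a variational approximation built on a gapped dispersion found by Kain and Ling \cite{kl}. Very recently Ramos Rodr\'iguez, Orso and Van Houcke \cite{rov} have found that in three dimensions it gives a recoil energy proportional to $\ln(m_i/m)/m_i$. Their Monte Carlo data follow this law and lie slightly below the mass-gap curve. A variational energy is however only an upper bound. To our knowledge no matching lower bound has been proved, and the term of order $1/m_i$ has not been found exactly beyond weak coupling.

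We take an odd number $N$ of fermions on a ring of length $L$, with $\hbar=1$ and
\begin{equation}
\hat H=-\sum_{j=1}^N\frac{\partial_{x_j}^2}{2m}-\frac{\partial_{x_0}^2}{2m_i}+\lambda\sum_{j=1}^N\delta(x_j-x_0).
\end{equation}
We measure momenta in units of $k_F=\pi n=\pi N/L$ and energies in units of $E_F=k_F^2/2m$, so that $L=\pi N$. We set
\[
\alpha=\frac{m}{m_i},\qquad z=\frac{m\lambda}{k_F},\qquad R=\frac{z^2}{1+z^2}.
\]
The coupling $z$ is nonzero, of either sign, and may be $+\infty$. In the frame of the impurity and at zero total momentum the Hamiltonian is \cite{gm,com}
\begin{equation}\label{H}
H=\sum_{j}\left[-\partial_{x_j}^2+2z\delta(x_j)\right]+\alpha\,\hat p_F^2 .
\end{equation}
It is understood as a quadratic form, with $\langle\hat p_F^2\rangle=\|D\psi\|^2$ and $D=\sum_j\partial_{x_j}$. Let $e_N(\alpha)$ be its ground state energy, counted from that of the free Fermi sea. As a minimum of affine functions it is concave in $\alpha$. We always let $N\to\infty$ first, and a statement on the impurity chemical potential $e(\alpha)$ is meant for both the upper and the lower limit of $e_N(\alpha)$. The static value is \cite{gc}
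\begin{equation}\label{e0}
e(0)=\frac1\pi\left[z-\frac\pi2z^2+(1+z^2)\arctan z\right].
\end{equation}

We prove three results. First, for every $\alpha>0$ there is a $c>0$ such that, for all large $N$,
\begin{equation}\label{mono}
e_N(\alpha)-e_N(\alpha')\ge c\,(\alpha-\alpha'),\qquad 0\le\alpha'<\alpha .
\end{equation}
Hence no two masses give the same energy. Second, for $\alpha\to0$,
\begin{equation}\label{log}
e(\alpha)=e(0)+\frac{2R}{\pi^2}\,\alpha\ln\frac1\alpha+O(\alpha).
\end{equation}
Third, for $z=+\infty$,
\begin{equation}\label{hc}
e(\alpha)=\frac12+\frac{2\alpha}{\pi^2}\left[\ln\frac\pi\alpha+1\right]+o(\alpha).
\end{equation}
Below $C$ denotes constants which may depend on $z$ but, unless otherwise stated, not on $N$ or $\alpha$.

The physical picture is that of a Brownian particle. The fermions reflected by a heavy impurity exert an Ohmic friction on it, down to a crossover energy of order $\alpha E_F$ \cite{cnf}. The momentum variance of a particle with Ohmic friction is logarithmic in the range of bath frequencies \cite{ha}. This suggests the form of Eq.~(\ref{log}). But the Fermi sea is not a harmonic bath, and the constant in Eq.~(\ref{hc}) involves all energies from $\alpha E_F$ to beyond $E_F$. We now turn to the proofs, which do not rely on this picture.

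We begin with the upper bound in Eq.~(\ref{log}), for which we use the trial state of Ref.~\cite{mg}. Let $\Gamma_0$ be the projector on the free Fermi sea. Consider a Slater determinant whose projector $\Gamma$ differs from $\Gamma_0$ only on even orbitals. The one-body momentum $p$ changes parity, so that $\Tr p\Gamma=0$ and $(\Gamma-\Gamma_0)p(\Gamma-\Gamma_0)=0$. Hence
\[
\langle\hat p_F^2\rangle=\Tr[p^2\Gamma-(p\Gamma)^2]=\Tr p^2(1-2\Gamma_0)(\Gamma-\Gamma_0),
\]
and
\begin{equation}\label{var}
e_N(\alpha)\le\Tr\tilde\epsilon\,(\Gamma-\Gamma_0)+2z\,\Gamma(0,0),
\end{equation}
where $\tilde\epsilon_k=(1-\alpha)k^2$ for $|k|<1$ and $(1+\alpha)k^2$ for $|k|>1$.

For small $\alpha$ we fill the lowest $(N+1)/2$ even levels of $\tilde\epsilon+2z\delta(x)$. They are zeros of
\[
F(E)=\frac1{2z}+\frac1L\sum_k\frac1{\tilde\epsilon_k-E}.
\]
All but one lie between the poles of the lower band. The remaining one is in the gap $(1-\alpha,1+\alpha)$ for $z>0$, and is a bound state for $z<0$. In the band, at $E=(1-\alpha)k^2+i0$ and for $N\to\infty$, we find
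\begin{align*}
2k(1-\alpha)F&=(1-\alpha)k/z-Y(k)+i,\\
Y(k)&=\frac2\pi\left[\artanh k-s\artanh(sk)\right],
\end{align*}
with $s^2=(1-\alpha)/(1+\alpha)$. The right-hand side of Eq.~(\ref{var}) is the integral of $EF'/2\pi iF$ around the filled levels and the lower band. Letting $N\to\infty$ and then collapsing the contour gives
\begin{equation}\label{mgap}
e(\alpha)\le e_{\rm MG}=\frac{2(1-\alpha)}\pi\int_0^1\!k\,\theta(k)\,dk+E_* ,
\end{equation}
where $\theta=\arg(F\operatorname{sgn}z)$. For $z>0$, $E_*\in[0,2\alpha]$ is the distance of the gap level from the lower band. For $z<0$, $E_*=-z^2+O(\alpha)$ is the bound state energy.

Uniformly in $k$ we have
\begin{equation}\label{Y}
Y=\frac1\pi\ln\Big(1+\frac{\alpha}{1-k}\Big)+O\Big(\alpha\ln\frac2{1-k}\Big),
\end{equation}
so that $Y^2$ and $(1-k)Y$ have integrals $O(\alpha)$. Moreover
\begin{equation}\label{kY}
\int_0^1\!kY\,dk=\frac{1-s^2}{\pi s}\artanh s=\frac\alpha\pi\ln\frac2\alpha+o(\alpha).
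\end{equation}
We insert
\[
\theta=\arctan\frac zk+\frac{z^2}{z^2+k^2}\,Y+O(\alpha+Y^2)
\]
in Eq.~(\ref{mgap}). The first term and $E_*$ give $e(0)+O(\alpha)$, and the second term gives the logarithm. This is the upper bound in Eq.~(\ref{log}).

We next prove Eq.~(\ref{mono}). In this proof the constants may depend on $\alpha$. Let $\psi$ be the ground state, $\rho(x)$ its density and $\cT\ge0$ the excess of the fermion kinetic energy over that of the free sea. By concavity and Eq.~(\ref{mgap}), $e_N(\alpha)$ is bounded in $N$. So is $\cT$. Indeed $\cT\le e_N(\alpha)$ for $z>0$, while for $z<0$
\[
\cT=2[\cT+2z\rho(0)]-[\cT+4z\rho(0)]
\]
is at most $2e_N(\alpha)$ minus the static energy at coupling $2z$.

Furthermore $\rho(0)$ stays away from the mean density $1/\pi$. This is obvious for $z=\infty$. For finite $z$, rotate the occupied orbital $\propto\sum_{|k|<1}e^{ikx}$ by a small angle $\vartheta$ toward the empty orbital $\propto\sum_{1<|k|<2}e^{ikx}$. For $N\to\infty$ the right-hand side of Eq.~(\ref{var}) is then $2z/\pi+4z\vartheta/\pi+O(\vartheta^2)$. Thus $2z\rho(0)\le e_N(\alpha)\le2z/\pi-c'$ with $c'>0$.

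Let now $N_0$ be the number of fermions in $|x|<\ell_0/2$, with $1\le\ell_0\le L/2$. With Neumann conditions, $j$ fermions on a segment of length $\pi\bar n$ have a kinetic energy at least $t^3/3\bar n^2$, where $t=\max(j-1,0)$, and
\[
\frac{t^3}{3\bar n^2}\ge t-\frac{2\bar n}3+\frac{2(t-\bar n)^2}{3\bar n}.
\]
We apply this to our segment and to its complement. Since the free sea has energy at most $N/3$, we get $\langle(N_0-\ell_0/\pi)^2\rangle\le C\ell_0(\cT+1)$. Take $U=\sum_ju(x_j)$ with $u=\frac12\operatorname{sgn}(x)\max(1-2|x|/\ell_0,0)$. Integration by parts gives
\[
\rho(0)-\langle N_0\rangle/\ell_0=-2\,{\rm Re}\langle D\psi,U\psi\rangle .
\]
Since $|U|\le N_0/2$, it follows that
\[
|\rho(0)-1/\pi|\le C\big(\ell_0^{-1/2}+\ell_0\|D\psi\|\big).
\]
Choosing $\ell_0$ large but fixed, we conclude that $\|D\psi\|^2\ge c>0$. Using $\psi$ as a trial state at $\alpha'$ gives Eq.~(\ref{mono}).

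We come to the lower bound in Eq.~(\ref{log}). We use the real orbitals $\varphi_i$ of the static problem, with energies $\epsilon_i$ and annihilation operators $c_i$. On $0<x<L$ the odd ones are $\sin qx$ with $q=2j/N$. The even ones are $\cos k(x-L/2)$ with $k\tan(kL/2)=z$, and there is one bound state if $z<0$. Let $d$ be the real antisymmetric matrix of $\partial_x$. It connects opposite parities, and two integrations by parts give $d_{kq}=2\varphi_k'(0^+)\varphi_q'(0)/(k^2-q^2)$. For $k$ and $q$ of order one this yields
\begin{equation}\label{dkq}
d_{kq}^2=\frac{16}{L^2}\,\frac{z^2}{z^2+k^2}\,\frac{k^2q^2}{(k^2-q^2)^2}\,[1+O(1/L)].
\end{equation}

We put the Fermi level at $k_*=1+\operatorname{sgn}z/2N$ and set $\xi_i=|\epsilon_i-k_*^2|$. No wave vector is closer to $k_*$ than $1/2N$. Hence, for every $x>0$, at most $CNx$ levels have $\xi_i\le x$, and for any positive decreasing $f$
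\begin{equation}\label{count}
\sum_{\xi_i\le x}f(\xi_i)\le CN\int_0^xf(\xi)\,d\xi .
\end{equation}
Indices $a$ and $b$ always denote levels above and below the Fermi level, and we set $\gamma_a=c_a$, $\gamma_b=c_b^\dagger$. Then $e_N(\alpha)-e_N(0)$ is the minimum of $\cE+\alpha\|D\psi\|^2$ over normalized $N$-particle states, where
\[
\cE=\sum_i\xi_i\|\gamma_i\psi\|^2 .
\]

We need two estimates on one-body operators. For a matrix $M$, let $\hat M$ be $\sum M_{ij}c_i^\dagger c_j$ minus its average in the static ground state $\Omega$. We write $\|M\|$ for the operator norm, $\|M\|_2$ for the Hilbert-Schmidt norm, and
\[
\|M\|_*=\|\xi^{-1/4}M\xi^{-1/4}\|_2 .
\]
The first estimate, of a kind used for the correlation energy of Fermi gases \cite{hpr}, is
\begin{equation}\label{est1}
\begin{split}
|\langle\hat M\rangle|&\le2\|M\|_*\sqrt\cE,\\
\|\hat M\psi\|&\le\|M\|_2+2\|M\|_*\sqrt\cE .
\end{split}
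\end{equation}
For a pair creation operator $B^\dagger=\sum\beta_{ab}c_a^\dagger c_b$ it takes the form
\begin{equation}\label{estB}
\|B\psi\|^2\le\|\beta\|_*^2\,\cE,\quad\ \|B^\dagger\psi\|^2\le\|\beta\|_2^2+\|B\psi\|^2 .
\end{equation}
To prove it, single out in each normal ordered monomial the index with the larger $\xi$. This gives $\hat M=A_1+A_2^\dagger$, with the diagonal terms in $A_1$. Each $A_r$ has the form $\sum_iF_i\gamma_i$, where $F_i$ is linear either in the $c_j$ or in the $c_j^\dagger$. The norm of $F_i$ is then the Euclidean norm of its coefficients, and
\[
\|A_r\psi\|\le\Big(\sum_i\|F_i\|^2/\xi_i\Big)^{1/2}\sqrt\cE\le\|M\|_*\sqrt\cE .
\]
Also any $A=\sum M'_{ij}c_i^\dagger c_j$ satisfies $[A,A^\dagger]\le\|M'\|_2^2$, which bounds $\|A_2^\dagger\psi\|$. For $\hat M=B$ the term $A_2$ is absent. This gives Eqs.~(\ref{est1}) and (\ref{estB}).

For the second estimate, let $J$ be the projector on a fixed window $\xi\le x$. Suppose that $M=JMJ$, and that $|A_{ij}|\le C/(N|\xi_i-\xi_j|)$ inside the window. Then
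\begin{equation}\label{est2}
\|AM\|_*\le C(1+\|AJ\|)\,\|M\|_* .
\end{equation}
It is enough to bound the norm of $\xi^{-1/4}AJ\xi^{1/4}$. The rows outside the window contribute at most $\|AJ\|$. Inside the window this matrix differs from $A$ by elements $A_{ij}(\xi_j^{1/4}-\xi_i^{1/4})\xi_i^{-1/4}$, which are bounded by
\[
Z_{ij}=\frac CN\,\xi_i^{-1/4}\max(\xi_i,\xi_j)^{-3/4}.
\]
Eq.~(\ref{count}) gives $\sum_jZ_{ij}\xi_j^{-1/2}\le C\xi_i^{-1/2}$ and $\sum_iZ_{ij}\xi_i^{-1/2}\le C\xi_j^{-1/2}$. Hence $\|Z\|\le C$ by Schur's test, which proves Eq.~(\ref{est2}).

The lower bound now follows by completing a square. For a finite real symmetric matrix $w$, expanding $\|(D-\hat w)\psi\|^2\ge0$ gives $\|D\psi\|^2\ge\langle[\hat w,D]\rangle-\|\hat w\psi\|^2$. The commutator is a one-body operator, whose average in $\Omega$ is $2\sum w_{ab}d_{ab}$. By Eq.~(\ref{est1}),
\begin{equation}\label{sq}
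\|D\psi\|^2\ge2\sum_{ab}w_{ab}d_{ab}-\|\hat w\psi\|^2-2\|[w,d]\|_*\sqrt\cE .
\end{equation}
We take $\hat w=B+B^\dagger$, with $\beta_{ab}=d_{ab}$ for $\Delta\le\xi_a+\xi_b\le1/2$ and $\beta_{ab}=0$ otherwise. Each parity has $L/2\pi$ levels per unit wave vector, so that Eq.~(\ref{dkq}) gives for $N\to\infty$
\begin{equation}\label{SD}
\|\beta\|_2^2=\frac{2R}{\pi^2}\ln\frac1\Delta+O(1).
\end{equation}

Split $\beta=\sum_{j\ge0}\beta_j$ according to $2^j\Delta\le\xi_a+\xi_b<2^{j+1}\Delta$. Eqs.~(\ref{dkq}) and (\ref{count}) give
\begin{equation}\label{dyad}
\|\beta_j\|_2\le C,\qquad\|\beta_j\|_*^2\le C/(2^j\Delta).
\end{equation}
The $B_j$ commute, so that in $B_jB_{j'}$ we may put the larger index on the right. Then Eq.~(\ref{estB}) gives
\[
|\langle B^2\rangle|\le2\sum_{j\le j'}\|B_j^\dagger\psi\|\,\|B_{j'}\psi\|\le C(1+\cE/\Delta),
\]
and therefore $\|\hat w\psi\|^2\le\|\beta\|_2^2+C(1+\cE/\Delta)$. Next $\|dJ\|\le C$, because the kinetic energy is bounded on a bounded energy window. Since $wd=-(dw)^T$, Eq.~(\ref{est2}) gives $\|[w,d]\|_*\le C/\sqrt\Delta$. Thus Eq.~(\ref{sq}) becomes
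\begin{equation}\label{unc}
\|D\psi\|^2\ge\|\beta\|_2^2-C_0(1+\cE/\Delta)
\end{equation}
for every state, with $C_0$ independent of $\Delta$ and $N$. The choice $\Delta=C_0\alpha$ gives $\cE+\alpha\|D\psi\|^2\ge\alpha(\|\beta\|_2^2-C_0)$. With Eq.~(\ref{SD}) this completes the proof of Eq.~(\ref{log}). For small $z$ the coefficient of the logarithm agrees with the one obtained from the second order energy of Ref.~\cite{gc}.

We now turn to the impenetrable impurity and to Eq.~(\ref{hc}). We rescale the ring to $L=\pi\nu$ with $\nu=N+1/2$, which multiplies $e_N(\alpha)-e_N(0)$ by a factor tending to 1. The orbitals are $\sin k_nx$, with $k_n=n/\nu=1+y_n$ for integer $n\ge1$, and $\xi_n=|y_n|(2+y_n)$. For odd $n-n'$ we have
\begin{equation}\label{dt}
\begin{split}
d_{nn'}&=t_{nn'}\frac{2k_nk_{n'}}{k_n+k_{n'}},\qquad t_{nn'}=\frac2{\pi(n-n')},\\
\frac{2k_nk_{n'}}{k_n+k_{n'}}&=1+\frac{y_n+y_{n'}}2-\frac{(y_n-y_{n'})^2}{2(k_n+k_{n'})},
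\end{split}
\end{equation}
while $d$ and $t$ vanish for even $n-n'$. In particular $|d_{nn'}|\le C/|n-n'|$ if one of the indices is below $2\nu$. We set
\[
\cL=\ln(1/\alpha),\qquad\delta=\alpha^{2/3},\qquad\eta=\alpha^{1/3},
\]
and call a pair $(a,b)$ soft if $a-b\le\delta\nu$, and hard otherwise. The hard pairs have the total weight
\begin{equation}\label{S}
\begin{split}
S=\sum_{\rm hard}d_{ab}^2&\to\frac8{\pi^2}\int_0^1\!dq\int_{\max(1,q+\delta)}^\infty\frac{k^2q^2\,dk}{(k^2-q^2)^2}\\
&=\frac2{\pi^2}\ln\frac2\delta+o(1).
\end{split}
\end{equation}
Indeed for $q<1-\delta$ the $k$ integral is $\frac12[q^2/(1-q^2)+q\artanh q]$, which contributes $(2/\pi^2)[\ln(2/\delta)-1]+o(1)$. The strip $q>1-\delta$ contributes $2/\pi^2+o(1)$.

For the soft pairs we introduce an auxiliary model. It has levels $n\in\mathbb Z$, filled for $n\le N$ in the vacuum, and the linearized energy $K=2\sum_n|y_n|\gamma_n^\dagger\gamma_n$. We use the exact bosonization identities \cite{hal}. The operators $\rho_l=\sum_nc_{n+l}^\dagger c_n$, $l\ge1$, commute with each other and obey $[\rho_l^\dagger,\rho_{l'}]=l\delta_{ll'}$. Moreover $\nu K=2\sum_l\rho_l\rho_l^\dagger+Q^2$, where $Q$ is the excess particle number. We may thus write $\rho_l=\sqrt{l/2}\,(X_l-\partial_{X_l})$, and each $l$ is an oscillator of frequency $\omega_l=2l/\nu$.

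Let vectors and primed sums run over odd $l\le\delta\nu$, and let $K'\le K$ be the energy of these oscillators. We define
\[
T={\sum_l}'\frac2{\pi l}(\rho_l-\rho_l^\dagger)=-\sqrt2\,g\cdot\nabla_X,\qquad g_l=\frac2{\pi\sqrt l}.
\]
The ground state of $K'+\alpha T^\dagger T$ is $\Phi\propto e^{-X\cdot GX/2}$, where $G(\omega+4\alpha gg^T)G=\omega$, that is
\[
G=\omega^{1/2}\big(\omega^2+4\alpha\,\omega^{1/2}gg^T\omega^{1/2}\big)^{-1/2}\omega^{1/2}.
\]
Its energy is $\Eo=\frac12\Tr[(\omega+4\alpha gg^T)G-\omega]$. Since the perturbation has rank one,
\begin{align*}
\Eo&=\frac1{2\pi}\int_0^\infty\!\ln[1+\Pi(\sigma)]\,d\sigma,\\
\phi_l&\equiv\frac{(Gg)_l}{g_l}=\frac2\pi\int_0^\infty\!\frac{\omega_l}{\omega_l^2+\sigma^2}\,\frac{d\sigma}{1+\Pi(\sigma)}\in[0,1],
\end{align*}
with $\Pi=4\alpha\sum_l'g_l^2\omega_l/(\omega_l^2+\sigma^2)$.

For $N\to\infty$, $\Pi$ tends to $(2\kappa/\pi\sigma)\arctan(2\delta/\sigma)$, with $\kappa=4\alpha/\pi$. We cut the integral of $\ln(1+\Pi)$ at $\sigma_0=\sqrt{\alpha\delta}$. Up to $o(\alpha)$ the two parts are $\kappa[\ln(\sigma_0/\kappa)+1]$ and $\kappa\ln(2\delta/\sigma_0)$. Hence
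\begin{equation}\label{Eo}
\Eo=\frac{2\alpha}{\pi^2}\left[\ln\frac{\pi\delta}{2\alpha}+1\right]+o(\alpha).
\end{equation}
By Eqs.~(\ref{S}) and (\ref{Eo}), and since $e(0)=1/2$, Eq.~(\ref{hc}) is equivalent to
\begin{equation}\label{goal}
e(\alpha)-e(0)=\Eo+\alpha S+o(\alpha).
\end{equation}

We need one more property of the oscillators. Set
\[
V=\sqrt2\,g\cdot GX={\sum_l}'v_l(\rho_l+\rho_l^\dagger),\qquad v_l=\frac{2\phi_l}{\pi l}.
\]
Expanding $\frac12\sum_l'\omega_lA_l^\dagger A_l\ge0$ with $A_l=\partial_{X_l}+(GX)_l$, and using the equation for $G$, we obtain
\begin{equation}\label{dual}
K-\alpha V^2+2\alpha\,g\cdot Gg\ge\Eo .
\end{equation}
Note also that $\frac2\pi\sum_l'v_l=g\cdot Gg=\|T\Phi\|^2\le\Eo/\alpha\le C\cL$.

Let us prove the lower bound in Eq.~(\ref{goal}). We first carry Eq.~(\ref{dual}) over to the true dispersion. Let $\chi_n=\max(1-2|y_n|,0)$, so that $2|y_n|\chi_n^2\le\xi_n$. Add a second species $c_n'$, $n\in\mathbb Z$, in its vacuum. The operators $\chi_nc_n+(1-\chi_n^2)^{1/2}c_n'$ come from a rotation of finitely many modes and form a copy of the auxiliary model. Hence Eq.~(\ref{dual}) holds for them. In the product of a physical state $\psi$ with this vacuum we have $\langle K\rangle\le\cE$. Projecting on this vacuum gives $\langle V^2\rangle\ge\|\hat w_1\psi\|^2$, where $(w_1)_{nn'}=\chi_nv_{|n-n'|}\chi_{n'}$. Therefore
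\begin{equation}\label{soft}
\cE-\alpha\|\hat w_1\psi\|^2+2\alpha\,g\cdot Gg\ge\Eo .
\end{equation}
We take for $\psi$ the ground state. Then $\cE\le C\alpha\cL$ by Eq.~(\ref{log}), and $\|\hat w_1\psi\|^2\le C\cL$ by Eq.~(\ref{soft}).

We also need the bound
\begin{equation}\label{comm}
\|[d,w_1]\|_*\le C\cL .
\end{equation}
We have $w_1=\chi u\chi$, where $u$ is now multiplication by $2\sum_l'v_l\cos(lx/\nu)$. Hence
\[
[d,w_1]=[d,\chi]u\chi+\chi u[d,\chi]+\chi u'\chi .
\]
For $n'\le2\nu$ we have $|[d,\chi]_{nn'}|\le C/(\nu+n)$. The elements of the first term are thus at most $C\cL/(\nu+n)$, and they vanish for $n'>3\nu/2$. By Eq.~(\ref{count}) its norm $\|\cdot\|_*$ is at most $C\cL$. The second term is the transpose of the first. In the third one $u'_{nn'}=h_{n+n'}-h_{n-n'}$, where $h_j$ vanishes for odd $j$, and for even $j$
\[
h_j=\frac4{\pi^2\nu}{\sum_l}'\phi_l\Big[\frac1{l+j}+\frac1{l-j}\Big].
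\]
The discrete Hilbert transform is bounded on $\ell^6$ \cite{riesz}, so that $\sum_jh_j^6\le C\nu^{-5}$. H\"older's inequality then gives
\[
\|\chi u'\chi\|_*^2\le C\Big(\nu\sum_jh_j^6\Big)^{1/3}\Big(\sum_{n\le2\nu}\xi_n^{-3/4}\Big)^{4/3}\le C,
\]
which proves Eq.~(\ref{comm}).

We now use Eq.~(\ref{sq}) with $\hat w=\hat w_1+B+B^\dagger$. Here $\beta_{ab}=d_{ab}$ for the hard pairs with $k_a\le\Lambda$, and $\beta_{ab}=0$ otherwise. The cutoff $\Lambda>2$ is fixed as $\alpha\to0$, and $C$ may depend on it. We have $\|\beta\|_2^2=S-O(1/\Lambda)$ and, as in Eq.~(\ref{dyad}), $\|\beta\|_*^2\le C/\delta$. Thus $\|\beta\|_*\sqrt\cE\le C\alpha^{1/6}\sqrt\cL$, which vanishes faster than any power of $1/\cL$.

By Eqs.~(\ref{comm}) and (\ref{est2}), the last term of Eq.~(\ref{sq}) is then $o(1)$. For the first term, there are $l$ soft pairs with $a-b=l$, and for them $\chi_a\chi_bd_{ab}=t_{ab}[1+O(l/\nu)]$. Hence
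\[
\sum_{ab}w_{ab}d_{ab}=g\cdot Gg+\|\beta\|_2^2+O(\delta).
\]
In the second term, Eq.~(\ref{estB}) gives $\|(B+B^\dagger)\psi\|^2\le\|\beta\|_2^2+o(1)$ and $\langle\hat w_1B\rangle=o(1)$. There remains
\[
\langle\hat w_1B^\dagger\rangle=\langle B\psi,\hat w_1\psi\rangle+\langle[\hat w_1,B^\dagger]\rangle .
\]
The commutator has zero average in $\Omega$, because no pair is both soft and hard. Since $\|w_1\|\le C\cL$ and $|(w_1)_{nn'}|\le C/|n-n'|$, Eq.~(\ref{est2}) gives $\|[w_1,\beta]\|_*\le C\cL\|\beta\|_*$. So this term is also $o(1)$. Altogether
\[
\|D\psi\|^2\ge2g\cdot Gg-\|\hat w_1\psi\|^2+\|\beta\|_2^2-o(1).
\]
With Eq.~(\ref{soft}), and letting $\Lambda\to\infty$ last, we obtain the lower bound in Eq.~(\ref{goal}).

For the upper bound we take $\Phi$ with $Q=0$ and all other oscillators in their vacuum. Let $f$ be smooth with values in $[0,1]$, supported in $[-1,1]$ and equal to 1 on $[0,1/2]$. Our trial state $\psi$ is $f(K/\eta)\Phi$, normalized. Its particles and holes all have $|y_n|\le\eta/2$. It is therefore a physical $N$-particle state, with $\cE\le(1+\eta)\langle K\rangle$.

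This truncation costs little. First, $\|f(K/\eta)\Phi\|^2\ge1-2\Eo/\eta$. Next, conjugation by $e^{i\tau K/\eta}$ multiplies $\rho_l$ by $e^{i\tau\omega_l/\eta}$. Writing $f$ as a Fourier integral, we get
\begin{align*}
\|[T,f(K/\eta)]\Phi\|^2&\le\frac C{\eta^2}{\sum_l}'g_l^2\big(\omega_l^2+\omega_l\Eo\big)\\
&\le C\delta^2/\eta^2 .
\end{align*}
Since $\|T\Phi\|^2\le C\cL$, it follows that
\begin{equation}\label{trial}
\cE+\alpha\|T\psi\|^2\le\Eo+o(\alpha).
\end{equation}

It remains to compare $D$ with $T$. Write $\Xi(A)=\|A\psi\|^2-\|A\Omega\|^2$. Let $T'$ be $T$ with the sum extended to all odd $l\le\nu$. The added oscillators are in their vacuum, so that $\Xi(T')=\Xi(T)$ and $\|T'\psi\|^2\le C\cL$. Let $A$ be $D$ or $T'$, and let $A_I$ be its part with both indices in the window $I=\{|y_n|\le\eta\}$. The vector $A\psi$ is the sum of four orthogonal parts. One is $A_I\psi$. In the others a fermion goes from $I$ to above $I$, from below $I$ to $I$, or from below $I$ to above $I$. The norm of the last part is the same for $\psi$ and $\Omega$. Hence
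\[
\Xi(A)=\Xi(A_I)+\langle\hat M\rangle,\quad\ M_{jj'}=\sum_{n\notin I}\operatorname{sgn}(y_n)A_{nj}A_{nj'} .
\]
Only the indices with $|y_j|,|y_{j'}|\le\eta/2$ contribute to $\langle\hat M\rangle$, and for them $|M_{jj'}|\le C/(\eta\nu)$. Eqs.~(\ref{count}) and (\ref{est1}) then give $|\langle\hat M\rangle|\le C\sqrt{\cE/\eta}=o(1)$.

Inside $I$, Eq.~(\ref{dt}) gives $d_{ab}=t_{ab}[1+O((a-b)/\nu)]$, whence $\|D_I\Omega\|^2-\|T_I'\Omega\|^2=O(\eta)$. It also gives
\[
d-t=|y|^{1/2}(t_+-t_-)|y|^{1/2}+r,\qquad|r_{nn'}|\le C/\nu ,
\]
where $t_\pm$ are the blocks of $t$ above and below the Fermi level. Here we have used that the arithmetic and geometric means of two positive numbers differ by less than their distance. Eq.~(\ref{est1}) gives $\|\hat r\psi\|\le C\eta$. Moreover $\|t_\pm\|\le1$, since $t$ is a Toeplitz matrix whose symbol has modulus one. Between two states $\psi'$ and $\psi$, the first term therefore has a matrix element at most $\frac12\|K^{1/2}\psi'\|\,\|K^{1/2}\psi\|$. It maps states with $K\le\eta$ into states with $K\le3\eta$. Hence $\|(D_I-T_I')\psi\|\le C\eta$, and $\|D_I\psi\|^2\le\|T_I'\psi\|^2+C\eta\sqrt\cL$.

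Collecting these estimates we have $\Xi(D)\le\Xi(T)+o(1)$. Since $\|D\Omega\|^2-\|T\Omega\|^2=S+O(\delta)$, this reads
\[
\|D\psi\|^2\le\|T\psi\|^2+S+o(1).
\]
With Eq.~(\ref{trial}) this is the upper bound in Eq.~(\ref{goal}), and Eq.~(\ref{hc}) is proved.

We can now assess the mass-gap energy, Eq.~(\ref{mgap}). By Eq.~(\ref{log}) its logarithm is exact at every coupling. For $z=\infty$ we have $\theta=\pi/2+\arctan Y$. Inside the gap $2\pi F=\ln[(E-1+\alpha)/(1+\alpha-E)]+o(1)$, so that $E_*=\alpha+o(\alpha)$. Eq.~(\ref{Y}) gives $\int_0^1Y^3dk=6\zeta(3)\alpha/\pi^3+o(\alpha)$. Using $\arctan Y\ge Y-Y^3/3$ and Eq.~(\ref{kY}), we find
\[
e_{\rm MG}-e(\alpha)\ge\frac{2\alpha}{\pi^2}\Big[\frac{\pi^2}4-\frac{2\zeta(3)}{\pi^2}-1-\ln\frac\pi2\Big]+o(\alpha).
\]
The bracket is about $0.77$. The mass-gap energy is thus too high by an amount of order $1/m_i$. An offset of the same sign is seen numerically in three dimensions \cite{rov}. Our proofs do not cover that case, nor do they fix the term of order $\alpha$ at finite $z$.

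Finally we come back to the average of $\hat p_F^2$, which is the mean square momentum of the impurity. GM stated that it is $O(1)$ in the thermodynamic limit, and Ref.~\cite{com} accepted this. It is true in the actual ground state, where the variational principle gives
\[
e_N(\alpha\pm\varepsilon\alpha)\le e_N(\alpha)\pm\varepsilon\alpha\langle\hat p_F^2\rangle .
\]
We take $\varepsilon=1/2$ in Eq.~(\ref{log}), and let $\varepsilon\to0$ after $\alpha\to0$ in Eq.~(\ref{hc}). In ordinary units, with $n$ the density, this gives for $m_i\to\infty$
\begin{align}
\langle\hat p_F^2\rangle/2n^2&=R\ln(m_i/m)+O(1),\\
\langle\hat p_F^2\rangle/2n^2&=\ln(\pi m_i/m)+o(1)\qquad(\lambda=+\infty).
\end{align}
On the other hand the statement is false in the static state $\Omega$, for which GM made it. There $\langle\hat p_F^2\rangle=\sum_{ab}d_{ab}^2$ exceeds the quantity in Eq.~(\ref{SD}) for every $\Delta$, and so it diverges with $N$. Accordingly the recoil term cannot be treated even as a first order perturbation of the static problem, however heavy the impurity.

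\end{document}
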